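\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\Per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the Hasse principle for hermitian spaces]
{A short proof of the Hasse principle for hermitian spaces over semi-global fields}
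\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu proved a Hasse principle, with respect to discrete valuations, for projective homogeneous spaces under unitary and special unitary groups over a semi-global field of residue characteristic not $2$.
He assumed that the underlying algebra has index at most $2$, or that it has period $2$ and the residue field is suitably small.
We give a short proof of his theorem which uses no ramification theory of Brauer classes, no maximal orders and no list of homogeneous spaces.
The proof works whenever the index is not divisible by the residue characteristic, and so it covers all involutions of the first kind.
Its main step compares two valuations on the monomials of a regular local ring of dimension $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

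Throughout, $K$ is a complete discretely valued field, $T$ is its valuation ring and $k$ is its residue field.
We fix a \textit{semi-global} field $F$ over $K$, that is, the function field of a smooth, projective, geometrically integral $K$-curve.
By a \textit{model} of $F$ we mean a regular integral scheme with function field $F$ which is flat and projective over $T$.
Write $\Omega$ for the set of discrete valuations of $F$ defined by the irreducible components of the special fibers of all models, and $F_v$ for the completion at $v\in\Omega$.
The \textit{Hasse principle} for an $F$-variety $X$ is the implication
\[
X(F_v)\ne\emptyset\ \text{ for all } v\in\Omega\quad\Longrightarrow\quad X(F)\ne\emptyset .
\]
It implies the corresponding principle for any larger set of valuations, such as the set of all divisorial valuations or of all rank one discrete valuations.

Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS} conjectured the principle, with respect to all discrete valuations, for projective homogeneous spaces when $K$ is $p$-adic.
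They proved it for smooth quadrics of positive dimension whenever $\Char k\ne2$.
Reddy and Suresh \cite{RS} treated generalized Severi--Brauer varieties.
Wu \cite{Wu} treated hermitian spaces; his main theorem is Corollary~\ref{wu} below.
Mehmeti \cite{Meh} carried the argument over to Berkovich curves.
Parimala and Suresh \cite{PS} settled the classical groups when $K$ is a local field of good residue characteristic, and Guhan \cite{Guh} dealt with algebras of period $2$ and index at most $4$.
Using loop torsors, Gille and Parimala \cite{GP} proved the principle for every reductive group such that $\Char k$ does not divide the order of the automorphism group of its root system.
That condition excludes any given positive characteristic once the rank is large, so their theorem does not contain Wu's.
For quadratic forms, Becher, Grimm and Gupta \cite{BGG} recently showed that the valuations which dominate $T$ and have transcendental residue field extension suffice.

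Our purpose is to prove Wu's theorem by one short argument which treats all algebras and involutions together.
The setting is his.

\begin{as}\label{setting}
We have $\Char k\ne2$.
The pair $(A,\sigma)$ is a finite-dimensional simple $F$-algebra with an involution satisfying $Z(A)^\sigma=F$, and $(V,h)$ is a nondegenerate $\varepsilon$-hermitian space over it, $\varepsilon=\pm1$.
The group $G$ is $\SU(A,\sigma,h)$ for $\sigma$ of the first kind and $\U(A,\sigma,h)$ for $\sigma$ of the second kind.
The $F$-variety $X$ is a projective homogeneous space under $G$.
\end{as}

Sections~\ref{local} and~\ref{global} establish the following result.

\begin{thm}[Main]\label{main}
In the setting of Assumption~\ref{setting}, the Hasse principle holds for $X$ whenever $\Ind(A)$ is invertible in $k$.
\end{thm}

\begin{rem*}
If $\sigma$ is of the first kind, then $\Ind(A)$ is a power of $2$ and the hypothesis is automatic.
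\end{rem*}

\begin{cor}[{Wu \cite[1.2]{Wu}}]\label{wu}
In the setting of Assumption~\ref{setting}, the Hasse principle holds for $X$ in each of the following cases:
\begin{enumerate}
\item $\Ind(A)\le2$;
\item $\Per(A)=2$, and every finite extension $l/k$ satisfies $|l^*/{l^*}^2|\le2$ and ${_2}\Br(l)=0$.
\end{enumerate}
\end{cor}

Like Wu, we start from the patching theorem of Harbater, Hartmann and Krashen and from resolution of singularities.
The problem is then to produce points of $X$ over the fraction fields of the complete local rings of a model.
Wu does this by classifying the possible quaternion algebras through Saltman's description of their ramification.
He constructs a maximal order and parameters in each case, applies Larmour's theorem twice, and goes through the list of homogeneous spaces.

We omit all these steps.
If $X(F)=\emptyset$, patching produces an infinite tower of blow-ups along which $X$ has no local point.
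The union of the complete local rings in the tower is a henselian valuation ring.
Over its fraction field, the multiplication of a division algebra and an anisotropic hermitian form both satisfy a Cauchy--Schwarz inequality.
We show in Proposition~\ref{transfer} that such a bilinear map stays anisotropic over the completion at every exceptional curve far enough up the tower.
Hence the split rank of $G$ does not grow at these completions, which leads to a contradiction.

Proposition~\ref{transfer} is the step that we believe to be new.
The construction of the tower is taken from Harbater, Hartmann, Karemaker and Pop \cite[proof of 2.5]{HHKP}, who assume local points at all rank one valuations over $T$, including the non-discrete ones.
The rank two valuation in Section~\ref{local} is implicit in the twofold use of Springer's theorem in \cite{CTPS} and of Larmour's theorem in \cite{Wu}.
The auxiliary lemmas are known in substance; we indicate their origins and include proofs.

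\section{Preliminaries}\label{prelim}

All algebras and vector spaces are finite-dimensional.
A field written as a subscript denotes extension of scalars.

\subsection{Projective homogeneous spaces}\label{phs}
Let $G$ be a connected reductive group over a field $E$.
As in \cite{Wu} and \cite{MPW}, a projective homogeneous space under $G$ is a $G$-variety $X$ which over a separable closure is the quotient of $G$ by a parabolic subgroup.
Thus $X$ is the variety of parabolic subgroups of some fixed type \cite[1.3]{MPW}.
For every field extension $E'/E$, the group $G(E')$ acts transitively on $X(E')$ (Borel--Tits; see \cite[3.9]{HHK1}).
We write $\rk_{E'}G$ for the dimension of a maximal \textit{split} torus of $G_{E'}$.

\begin{lem}\label{rank}
If $\rk_{E'}G=\rk_EG$ and $X(E')\ne\emptyset$, then $X(E)\ne\emptyset$.
\end{lem}

\begin{proof}
Let $S$ be a maximal split torus of $G$.
Then $S_{E'}$ is a maximal split torus of $G_{E'}$.
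A point of $X(E')$ is the parabolic subgroup $P(\lambda)$ attached to a cocharacter $\lambda$ defined over $E'$ \cite[15.1.2]{Spr}.
Maximal split tori are conjugate under $G(E')$ \cite[15.2.6]{Spr}, so we may assume that $\lambda$ takes values in $S_{E'}$.
Since $S$ is split, $\lambda$ is defined over $E$, and $P(\lambda)\in X(E)$.
\end{proof}

\subsection{Morita equivalence}\label{morita}
Let $G$ be as in Assumption~\ref{setting} and let $E/F$ be a field extension.
Morita equivalence \cite[2.14, 3.1, 4.2]{KMRT} and Witt decomposition give one of the following descriptions, according as $Z(A)\otimes_FE$ is a field or not.
\begin{enumerate}
\item[(a)] $G_E$ is the identity component of $\U(D,\tau,g\perp\mathbb H^r)$.
Here $D$ is a division algebra with an involution $\tau$ such that $Z(D)^\tau=E$, the form $g$ is an anisotropic hermitian or skew-hermitian form, possibly of dimension $0$, and $\mathbb H$ is the hyperbolic plane.
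\item[(b)] $G_E\simeq\GL_r(D)$, where $D$ is a central division algebra over $E$.
\end{enumerate}
In both cases $\dim_ED$ divides $2\Ind(A)^2$.

A group of the form (a) or (b) has split rank $r$.
Indeed, it contains $\mathbb G_m^r$.
Conversely, a split subtorus decomposes the underlying $D$-space into weight spaces, and the weights generate its character group.
In case (b) there are at most $r$ weights.
In case (a) the pairs $\pm\chi$ of nonzero weights give mutually orthogonal hyperbolic subspaces, so there are at most $r$ such pairs.

\subsection{Patching data}
Models of $F$ exist \cite{Lip}, and the blow-up of a model at finitely many closed points is again a model.
For a point $P$ of the special fiber of a model $\mathscr X$, let $F_P$ be the fraction field of the complete local ring $\widehat{\mathscr O}_{\mathscr X,P}$.
If $P$ is the generic point of a component, then $F_P=F_v$ for some $v\in\Omega$.

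\begin{prop}[Harbater--Hartmann--Krashen]\label{patch}
Let $X$ be an $F$-variety with $X(F_v)\ne\emptyset$ for all $v\in\Omega$.
Let $\mathscr X$ be a model, and let $\mathcal P(\mathscr X)$ be the set of its closed points $P$ with $X(F_P)=\emptyset$.
\begin{enumerate}
\item The set $\mathcal P(\mathscr X)$ is finite.
\item Suppose that a connected $F$-rational linear algebraic group $G$ acts on $X$, and that $G(E)$ is transitive on $X(E)$ for every field extension $E/F$.
If $\mathcal P(\mathscr X)=\emptyset$, then $X(F)\ne\emptyset$.
\end{enumerate}
\end{prop}

For (1) see \cite[5.8]{HHK2} and the first paragraph of the proof of \cite[2.5]{HHKP}.
Part (2) is the form of \cite[3.7]{HHK1} given by \cite[9.1]{HHK2}.
It applies under Assumption~\ref{setting}: the group $G$ is connected and reductive, and the Cayley transform makes it birational to the space of skew elements of $\End_A(V)$.

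\subsection{Henselian valued fields}
Let $(E,v)$ be a henselian valued field, of any rank, whose residue characteristic is not $2$.
Let $D$ be a division algebra over $E$, not necessarily central.
Then $v$ extends uniquely to a valuation of $D$, with values in $v(E^*)\otimes\mathbb Q$ \cite[ch.~1]{TW2}.
We denote the extension by $v$ too.
By uniqueness, it is invariant under every $E$-linear involution of $D$.

A bilinear map $b$ on a vector space $W$ is \textit{anisotropic} if $b(x,x)\ne0$ for all $x\ne0$.
For an $E$-bilinear map $b\colon W\times W\to D$, put $\nu(x)=\frac12v(b(x,x))$.
We call $b$ \textit{definite} if it is anisotropic and satisfies the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
v(b(x,y))\ge\nu(x)+\nu(y)\qquad\text{for all }x,y\in W.
\end{equation}
The multiplication $D\times D\to D$ is definite, with $\nu=v$.
The next lemma gives our other example.
It belongs to the theory of norms on hermitian spaces; compare \cite{BT,Lar,TW1}.

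\begin{lem}\label{definite}
Let $\tau$ be an $E$-linear involution of $D$ and $\varepsilon=\pm1$.
Every anisotropic $\varepsilon$-hermitian form $g$ over $(D,\tau)$ is definite.
\end{lem}

\begin{proof}
Our convention is $g(xd,yd')=\tau(d)g(x,y)d'$.
Suppose that \eqref{CS} fails for $x,y$; then $g(x,y)\ne0$.
Multiplying $y$ by $d\in D^*$ adds $v(d)$ to both sides of \eqref{CS}, so we may assume that $g(x,y)=1$.
Put $a=g(x,x)$ and $c=g(y,y)$.
Then $a\ne0$ and $v(ca)>0$.
The commutative field $E[ca]$ is henselian, so it contains an element $u$ with
\[
u^2+2u+\varepsilon ca=0 .
\]
Since $u$ is a polynomial in $ca$ and $\tau(ca)=ac$, we have $\tau(u)a=au$.
Therefore $z=xu+ya$ satisfies
\[
g(z,z)=\tau(u)au+\tau(u)a+au+\varepsilon aca=a(u^2+2u+\varepsilon ca)=0 .
\]
But $g(x,z)=a(u+1)\ne0$, because $(u+1)^2=1-\varepsilon ca\ne0$.
So $z$ is a nonzero isotropic vector, a contradiction.
\end{proof}

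For the multiplication map, the following lemma says that $D$ is defectless over $E$; compare Draxl's form of Ostrowski's theorem \cite{Dra}.

\begin{lem}\label{basis}
Suppose that $\dim_ED$ is invertible in the residue field of $E$.
If $b\colon W\times W\to D$ is definite, then $W$ has an $E$-basis $(e_i)$ such that
\[
\nu\Bigl(\sum_iy_ie_i\Bigr)=\min_i\bigl(v(y_i)+\nu(e_i)\bigr)\qquad\text{for all }y_i\in E.
\]
\end{lem}

\begin{proof}
We have $\nu(tx)=v(t)+\nu(x)$ for $t\in E$, and \eqref{CS} gives $\nu(x+y)\ge\min(\nu(x),\nu(y))$.
For $d\in D$, let $\tr(d)\in E$ be the trace of left multiplication by $d$, divided by $\dim_ED$.
The eigenvalues of this multiplication are conjugates of $d$ over $E$, and they all have value $v(d)$ because $E$ is henselian.
Hence $v(\tr(d))\ge v(d)$.

Choose $e\ne0$ in $W$ and consider the linear form
\[
\ell(y)=\tr\bigl(b(e,e)^{-1}b(e,y)\bigr).
\]
Then $\ell(e)=1$, and $v(\ell(y))\ge\nu(y)-\nu(e)$ by \eqref{CS}.
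Write $y=\ell(y)e+y'$ with $y'\in\ker\ell$.
We get $\nu(\ell(y)e)\ge\nu(y)$, and therefore also $\nu(y')\ge\nu(y)$.
Thus $\nu(y)=\min(\nu(\ell(y)e),\nu(y'))$.
Now apply induction on the dimension to the restriction of $b$ to $\ker\ell$.
\end{proof}

\section{Towers of complete regular local rings of dimension 2}\label{local}

The following notation is in force in this section.
\begin{itemize}
\item $R_0\subset R_1\subset\cdots$ are complete regular local rings of dimension $2$, with maximal ideals $\mathfrak m_n$, residue fields $k_n$ of characteristic not $2$, and fraction fields $E_n$.
\item $R_{n+1}$ is the complete local ring at a closed point of the blow-up of $\Spec(R_n)$ at $\mathfrak m_n$.
\item $R=\bigcup_nR_n$ and $E=\bigcup_nE_n$.
\item $\widehat E_n$ is the completion of $E_n$ at the $\mathfrak m_n$-adic order, which is the discrete valuation of the exceptional curve of that blow-up.
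\end{itemize}

\subsection{Monomials and two valuations}
Given generators $\pi,\delta$ of $\mathfrak m_n$, a \textit{monomial} of $E_n$ is an element $u\pi^i\delta^j$ with $u\in R_n^*$ and $i,j\in\mathbb Z$.
The next lemma is a version for complete rings of results of Abhyankar \cite{Abh}.
The passage from (1) to (2) is a familiar device; compare \cite[4.7]{BM}.

\begin{lem}\label{monomial}
\leavevmode
\begin{enumerate}
\item Let $S\subset E^*$ be finite.
For all large $n$, there are generators of $\mathfrak m_n$ for which every element of $S$ is a monomial of $E_n$.
\item $R$ is a henselian valuation ring of $E$ which dominates every $R_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write the elements of $S$ as fractions over some $R_m$, and let $f\in R_m$ be the product of all numerators and denominators.
Since $\pi$ and $\delta$ are prime elements, a divisor in $R_n$ of a monomial is a monomial.
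So it suffices to treat $f$.

The ring $R_m$ is excellent.
By embedded resolution of curves \cite[Tag 0BIC]{Stacks}, there is a composite $Y\to\Spec(R_m)$ of blow-ups at closed points such that the support of the divisor of $f$ on $Y$ has strict normal crossings.
Some $R_n$ is, as an $R_m$-algebra, the complete local ring of $Y$ at a closed point $y$.
This follows by induction on the number of blow-ups: a blow-up away from $y$ changes nothing, and a blow-up at $y$ lets us pass from $R_n$ to $R_{n+1}$, since blowing up commutes with completion.
Thus $f$ is a monomial for suitable generators $\pi,\delta$ of $\mathfrak m_n$.

This property passes from $n$ to $n+1$.
Indeed, by symmetry we may assume that $\delta/\pi\in R_{n+1}$.
Then $\pi$ is a regular parameter of $R_{n+1}$, and either $\delta/\pi$ is a unit or $\mathfrak m_{n+1}=(\pi,\delta/\pi)$.

(2) A union of henselian local rings along local inclusions is a henselian local ring dominating each of them.
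Suppose that $z\in E^*$ and that neither $z$ nor $z^{-1}$ lies in $R$.
By (1), $z$ and $1+z$ are monomials of some $E_n$.
After exchanging $\pi$ and $\delta$ if necessary, $z=u\pi^i\delta^{-j}$ with $i,j>0$.
Then $\delta^j(1+z)=\delta^j+u\pi^i$ is a monomial which lies in $\mathfrak m_n$ and is divisible by neither $\pi$ nor $\delta$.
This is impossible.
\end{proof}

Let $v$ be the valuation of $E$ with valuation ring $R$.

A choice of generators $\pi,\delta$ of $\mathfrak m_n$ also gives a valuation of $\widehat E_n$.
The discrete valuation of $\widehat E_n$ has uniformizer $\pi$, and its residue field is the rational function field $k_n(t)$, where $t$ is the class of $\delta/\pi$.
Composing it with the $t$-adic valuation, we obtain
\[
w\colon\widehat E_n^*\to\mathbb Z^2,\qquad w(\pi)=(1,0),\quad w(\delta)=(1,1),
\]
where $\mathbb Z^2$ is ordered lexicographically.
The valuation $w$ dominates $R_n$ and has residue field $k_n$, and $w(\pi),w(\delta)$ form a basis of $\mathbb Z^2$.
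Two facts follow.
\begin{enumerate}
\item[(M1)] Monomials with the same $w$-value differ by a factor in $R_n^*$. In particular they have the same $v$-value.
\item[(M2)] Every $x\in\widehat E_n^*$ has a \textit{leading monomial}, that is, a monomial $y$ of $E_n$ with $w(x-y)>w(x)=w(y)$.
\end{enumerate}

\subsection{Local results}
Leading monomials turn a vector over $\widehat E_n$ into a vector over $E$.
This allows us to transfer anisotropy from $E$ to $\widehat E_n$.

\begin{prop}\label{transfer}
Let $D$ be an $E_0$-algebra whose dimension is invertible in $k_0$, let $W$ be an $E_0$-vector space, and let $b\colon W\times W\to D$ be $E_0$-bilinear.
Suppose that $D_E$ is a division algebra and that $b_E$ is definite.
Then $b$ is anisotropic over $\widehat E_n$ for all large $n$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{basis} to $b_E$ and to the multiplication of $D_E$, obtaining bases $(e_i)$ of $W_E$ and $(f_l)$ of $D_E$.
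Write $b(e_i,e_j)=\sum_lc_{ijl}f_l$.
For $x=\sum_ix_ie_i$, the coordinates of $b(x,x)$ are
\[
q_l(x)=\sum_{i,j}c_{ijl}x_ix_j .
\]
Choose an integer $N\ge1$ and elements $a_i,d_l\in E^*$ with $v(a_i)=N\nu(e_i)$ and $v(d_l)=Nv(f_l)$.
By the choice of the bases, the identity $v(b(y,y))=2\nu(y)$ becomes
\begin{equation}\label{norm}
\min_l v\bigl(d_l\,q_l(y)^N\bigr)=2\min_i v\bigl(a_iy_i^N\bigr)\qquad\text{for all }y=\sum_iy_ie_i\in W_E .
\end{equation}
Also $v(c_{ijl})+v(f_l)\ge v(b(e_i,e_j))\ge\nu(e_i)+\nu(e_j)$.
Hence the elements $z_{ijl}=d_lc_{ijl}^N/(a_ia_j)$ lie in $R$.
They satisfy, identically in $x$,
\begin{equation}\label{term}
d_l\,(c_{ijl}x_ix_j)^N=z_{ijl}\,(a_ix_i^N)(a_jx_j^N).
\end{equation}

For all large $n$, both bases are defined over $E_n$ and all $z_{ijl}$ lie in $R_n$.
By Lemma~\ref{monomial} we may also assume that the $a_i$, the $d_l$ and the nonzero $c_{ijl}$ are monomials for some generators $\pi,\delta$ of $\mathfrak m_n$.
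Fix such $n,\pi,\delta$, and let $w$ be the corresponding valuation.

Let $x=\sum_ix_ie_i$ be a nonzero vector with $x_i\in\widehat E_n$.
Put $\mu=\min_iw(a_ix_i^N)$, and let $I$ be the set of indices at which the minimum is attained.
Define $y=\sum_{i\in I}y_ie_i\in W_E$, where $y_i$ is a leading monomial of $x_i$, and put $y_i=0$ for $i\notin I$.
By (M1), the monomials $a_iy_i^N$ with $i\in I$ have a common $v$-value $\lambda$.
By \eqref{norm} we can fix an index $l$ such that
\begin{equation}\label{choice}
v\bigl(d_l\,q_l(y)^N\bigr)=2\lambda .
\end{equation}
We claim that $q_l(x)\ne0$.

Let $J$ be the set of pairs $(i,j)\in I\times I$ with $z_{ijl}\in R_n^*$.
Since both $v$ and $w$ dominate $R_n$, the identity \eqref{term} shows that for all $i,j$
\begin{equation}\label{same}
v\bigl(d_l(c_{ijl}y_iy_j)^N\bigr)\ge2\lambda,\qquad
w\bigl(d_l(c_{ijl}x_ix_j)^N\bigr)\ge2\mu,
\end{equation}
and that each of the two inequalities is an equality exactly when $(i,j)\in J$.
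By \eqref{choice}, $J$ is not empty.
So $J$ indexes both the terms of least $v$-value in $q_l(y)$ and the terms of least $w$-value in $q_l(x)$.
Put
\[
s=\sum_{(i,j)\in J}c_{ijl}y_iy_j,
\]
and let $m$ be one of the terms of this sum.
By \eqref{choice} and \eqref{same} we have $v(q_l(y))=v(m)<v(q_l(y)-s)$, so $v(s)=v(m)$.
The terms of $s$ are monomials with the same $w$-value, so $s/m\in R_n$ by (M1).
As $v(s/m)=0$, the element $s/m$ is a unit of $R_n$.
Therefore $w(s)=w(m)$.
On the other hand, $w(q_l(x)-s)>w(m)$ by \eqref{same} and (M2).
Hence $q_l(x)\ne0$, and so $b(x,x)\ne0$.
\end{proof}

\begin{cor}\label{points}
Let $A$, $G$ and $X$ be as in Assumption~\ref{setting}.
Suppose that $F\subset E_0$ and that $\Ind(A)$ is invertible in $k_0$.
If $X(\widehat E_n)\ne\emptyset$ for all $n$, then $X(E_n)\ne\emptyset$ for all large $n$.
\end{cor}

\begin{proof}
Describe $G_E$ as in \S\ref{morita}, by means of $D$, $r$ and, in case (a), $\tau$ and $g$.
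This description involves finitely many elements of $E$.
After dropping the first terms of the tower, we may therefore assume that it is defined over $E_0$.
Then $D$ is a division algebra and $g$ is anisotropic over $E$, hence over each $E_n$.
So $\rk_{E_n}G=r$.

Consider the multiplication of $D$ and, in case (a), also the form $g$ and the hermitian form $(x,y)\mapsto\tau(x)y$ on $D$.
These maps are definite over $E$, the last two by Lemma~\ref{definite}.
By Proposition~\ref{transfer}, they are anisotropic over $\widehat E_n$ for all large $n$.

For such $n$, the center of $D\otimes_{E_0}\widehat E_n$ is a field.
Otherwise we would be in case (a) with $\tau$ of the second kind, and a nontrivial central idempotent $e$ would satisfy $\tau(e)e=(1-e)e=0$.
Thus $D\otimes_{E_0}\widehat E_n$ is simple.
It has no nonzero element of square zero, so it is a division algebra by Wedderburn's theorem.
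In case (a), $g$ is anisotropic over it.
Hence $\rk_{\widehat E_n}G=r=\rk_{E_n}G$, and Lemma~\ref{rank} gives $X(E_n)\ne\emptyset$.
\end{proof}

\section{The main theorem}\label{global}

It remains to combine Corollary~\ref{points} with patching, following the construction in \cite[2.5]{HHKP}.
Here is Theorem~\ref{main} again.

\begin{thm}\label{main2}
Let $A$, $G$ and $X$ be as in Assumption~\ref{setting}, with $\Ind(A)$ invertible in $k$.
If $X$ has a point over $F_v$ for every $v\in\Omega$, then it has a point over $F$.
\end{thm}

\begin{proof}
Suppose that $X(F)=\emptyset$.
By Proposition~\ref{patch}, the set $\mathcal P(\mathscr X)$ is finite and nonempty for every model $\mathscr X$.
Start with any model $\mathscr X_0$, and let $\mathscr X_{n+1}$ be the blow-up of $\mathscr X_n$ at $\mathcal P(\mathscr X_n)$.
If a closed point $Q\in\mathscr X_{n+1}$ lies over $P\in\mathscr X_n$, then $F_P\subset F_Q$.
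So $\mathcal P(\mathscr X_{n+1})$ maps to $\mathcal P(\mathscr X_n)$.
An inverse limit of nonempty finite sets is nonempty, so there are points $P_n\in\mathcal P(\mathscr X_n)$ with $P_{n+1}$ over $P_n$ for every $n$.

The rings $R_n=\widehat{\mathscr O}_{\mathscr X_n,P_n}$ form a tower as in Section~\ref{local}, with $E_n=F_{P_n}$ and $k\subset k_0$.
The $\mathfrak m_n$-adic order restricts on $F$ to the valuation $v_n$ of the exceptional curve of $\mathscr X_{n+1}$ over $P_n$.
This curve is a component of the special fiber, so $v_n\in\Omega$.
Since $F_{v_n}\subset\widehat E_n$, we have $X(\widehat E_n)\ne\emptyset$ for all $n$.
By Corollary~\ref{points}, $X(F_{P_n})\ne\emptyset$ for large $n$.
This contradicts $P_n\in\mathcal P(\mathscr X_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{wu}]
The index and the period of a central simple algebra have the same prime factors.
So in both cases $\Ind(A)$ is a power of $2$.
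Since $\Char k\ne2$, Theorem~\ref{main2} applies.
\end{proof}

\begin{thebibliography}{HHKP}

\bibitem[Abh]{Abh}
S.~Abhyankar, \emph{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem[BGG]{BGG}
K.~J. Becher, D.~Grimm and P.~Gupta, \emph{A local-local principle for quadratic forms over semiglobal fields}, arXiv:2611.21870.

\bibitem[BM]{BM}
E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BT]{BT}
F.~Bruhat and J.~Tits, \emph{Sch\'emas en groupes et immeubles des groupes classiques sur un corps local. II. Groupes unitaires}, Bull. Soc. Math. France \textbf{115} (1987), 141--195.

\bibitem[CTPS]{CTPS}
J.-L. Colliot-Th\'el\`ene, R.~Parimala and V.~Suresh, \emph{Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. \textbf{87} (2012), 1011--1033.

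\bibitem[Dra]{Dra}
P.~Draxl, \emph{Ostrowski's theorem for Henselian valued skew fields}, J. Reine Angew. Math. \textbf{354} (1984), 213--218.

\bibitem[GP]{GP}
P.~Gille and R.~Parimala, \emph{A local-global principle for twisted flag varieties}, arXiv:2301.07572.

\bibitem[Guh]{Guh}
J.~Guhan, \emph{Local-global principles for hermitian spaces over semi-global fields}, arXiv:2203.09651.

\bibitem[HHK1]{HHK1}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Applications of patching to quadratic forms and central simple algebras}, Invent. Math. \textbf{178} (2009), 231--263.

\bibitem[HHK2]{HHK2}
D.~Harbater, J.~Hartmann and D.~Krashen, \emph{Local-global principles for torsors over arithmetic curves}, Amer. J. Math. \textbf{137} (2015), 1559--1612.

\bibitem[HHKP]{HHKP}
D.~Harbater, J.~Hartmann, V.~Karemaker and F.~Pop, \emph{A comparison between obstructions to local-global principles over semi-global fields}, arXiv:1903.08007.

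\bibitem[KMRT]{KMRT}
M.-A. Knus, A.~Merkurjev, M.~Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ., vol.~44, 1998.

\bibitem[Lar]{Lar}
D.~W. Larmour, \emph{A Springer theorem for Hermitian forms}, Math. Z. \textbf{252} (2006), 459--472.

\bibitem[Lip]{Lip}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[Meh]{Meh}
V.~Mehmeti, \emph{An analytic viewpoint on the Hasse principle}, arXiv:2203.16234.

\bibitem[MPW]{MPW}
A.~S. Merkurjev, I.~A. Panin and A.~R. Wadsworth, \emph{Index reduction formulas for twisted flag varieties. I}, $K$-Theory \textbf{10} (1996), 517--596.

\bibitem[PS]{PS}
R.~Parimala and V.~Suresh, \emph{Local-global principle for classical groups over function fields of $p$-adic curves}, Comment. Math. Helv. \textbf{97} (2022), 255--304.

\bibitem[RS]{RS}
B.~S. Reddy and V.~Suresh, \emph{Admissibility of groups over function fields of $p$-adic curves}, Adv. Math. \textbf{237} (2013), 316--330.

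\bibitem[Spr]{Spr}
T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Progr. Math., vol.~9, Birkh\"auser, 1998.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TW1]{TW1}
J.-P. Tignol and A.~R. Wadsworth, \emph{Valuations on algebras with involution}, arXiv:0902.0849.

\bibitem[TW2]{TW2}
J.-P. Tignol and A.~R. Wadsworth, \emph{Value functions on simple algebras, and associated graded rings}, Springer Monographs in Mathematics, Springer, 2015.

\bibitem[Wu]{Wu}
Z.~Wu, \emph{Hasse principle for hermitian spaces over semi-global fields}, arXiv:1510.04640.

\end{thebibliography}
\end{document}
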